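\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lc}{lc}

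\begin{document}
\title[Partition functions of quaternionic ensembles]{Partition functions of quaternionic Ginibre-type ensembles without rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Pfaffian Coulomb gas of the quaternionic Ginibre symmetry class in a smooth potential whose droplet is connected and regular, with any number of holes. We determine its partition function up to a factor $1+O(1/N)$. Earlier expansions of this precision rest on product formulae, such as the one for rotation invariant weights. The coefficient of $\log N$ is $-\chi/24$, where $\chi$ is the Euler characteristic of the droplet. The constant term consists of one half of the Zabrodin--Wiegmann functional, an explicit functional of Szeg\H{o} type, and a topological constant. The latter depends on $\chi$ and also on the number of intervals in which the droplet meets the real axis. As a consequence, smooth linear statistics have Gaussian fluctuations, with explicit mean and variance.
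\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a Gaussian random matrix with quaternion entries come in complex conjugate pairs. They form a Pfaffian point process, which is also a two-dimensional Coulomb gas in which each charge has a mirror image of the same sign; see \cite{BF} for a review. Many quantities of interest for this gas, among them moments of characteristic polynomials and Laplace transforms of linear statistics, are ratios of partition functions with different weights.

When the weight is rotation invariant, the partition function is a product of one-dimensional integrals. Akemann, Ipsen and Strahov \cite{AIS}, extending work of Kostlan \cite{Kos} and Rider \cite{Rid}, showed that the moduli of the eigenvalues are then distributed as independent random variables. They combined this with the Euler--Maclaurin formula to estimate hole and overcrowding probabilities for products of induced Ginibre matrices. From the same factorisation, Byun, Kang and Seo \cite{BKS} obtained the free energy through the constant term for radial potentials whose droplet is a disc or an annulus. Precise hole probabilities \cite{BP} and the local limits for quaternionic products \cite{AAL} have also been derived from the explicit formulae available for radial weights.

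For the complex, determinantal gas there is a prediction for general potentials. According to Jancovici, Manificat and Pisani \cite{JMP}, the coefficient of $\log N$ in the free energy is determined by the Euler characteristic. Zabrodin and Wiegmann \cite{ZW} expressed the constant term through the conformal geometry of the complement of the droplet. Non-radial results in this direction include those for quadratic potentials with point charges by Byun, Seo and Yang \cite{BSY}, Byun, Yang and Yoo \cite{BYY}, and Rougerie \cite{Rou}.

Much less is known for the quaternionic gas. Its leading order behaviour in a general potential was found by Benaych-Georges and Chapon \cite{BC}, but we know of no formula for the constant term. The partition function is the product of the norms of skew-orthogonal polynomials \cite{Kan}. These polynomials can be constructed for radial weights and for weights whose orthogonal polynomials obey a three-term recurrence \cite{AEP}. The absence of a general theory is pointed out by Byun and Noda \cite{BN}. The difficulty is that the skew product is given by a Toeplitz operator with symbol $2\im z$, which changes sign inside the droplet.

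The present paper gives the expansion through the constant term for every smooth potential with a connected regular droplet. The proof handles the change of sign in three steps. Positivity of the joint density gives a polynomial bound on the inverse of the Toeplitz operator. Inside the droplet, reflection symmetry allows us to divide by the symbol to all orders. At the boundary, one of each two consecutive skew-orthogonal polynomials can be approximated by solving a degenerate Wiener--Hopf problem, and this one suffices to compute the norm. For the last step we adapt the quasi-polynomials of Hedenmalm and Wennman \cite{HW} and an integration by parts from Hedenmalm \cite{Hed}, both developed for orthogonal polynomials. We do not treat disconnected droplets, singular boundaries or hard walls. In particular, hole probabilities of non-radial domains are not covered.

The results are stated in Section~\ref{s:results}. Section~\ref{s:toeplitz} contains the a priori bounds. In Section~\ref{s:bulk} we vary the potential inside the droplet, and in Section~\ref{s:edge} we compute skew-orthogonal norms at its boundary. The two theorems are proved in Section~\ref{s:proofs}. Appendix~\ref{App} lists the known results that we use.

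\section{Quaternionic ensembles with a general potential}\label{s:results}

\subsection{Definition of the ensemble}
We write $y=\im z$, $\Delta=\partial\db$ and $\nabla^2=4\Delta$. A function $f$ is \emph{even} if $f(\bar z)=f(z)$. Let $Q:\C\to\R\cup\{+\infty\}$ be even and lower semicontinuous, with $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$. The partition function is
\begin{equation}\label{Z}
Z_N(Q)=\frac1{2^NN!}\int_{\C^N}\prod_{i<j}|z_i-z_j|^2|z_i-\bar z_j|^2\prod_{k=1}^N|z_k-\bar z_k|^2W(z_k)\,d^2z_k,\qquad W=e^{-2NQ}.
\end{equation}
The normalised integrand is the joint density of the ensemble. The potential $|z|^2$ gives the quaternion Ginibre ensemble, and $|z|^2-t\log|z|^2$ gives the induced one.

\subsection{The droplet and its conformal functionals}
Let $\sigma$ be the probability measure that minimises
\[
\iint\log\frac1{|z-w|}\,d\sigma(z)d\sigma(w)+\int Q\,d\sigma .
\]
We denote the minimum by $I$. The support $S$ of $\sigma$ is the \emph{droplet}. For a suitable constant, the function $\check Q(z)=\int\log|z-w|^2d\sigma(w)+\mathrm{const}$ satisfies $\check Q\le Q$, with equality on $S$, up to polar sets \cite{ST}.

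\begin{defn}
The potential $Q$ is \emph{regular} if
\begin{itemize}
\item $S$ is connected and bounded by finitely many disjoint $C^\infty$ Jordan curves;
\item $Q$ is $C^\infty$ in a neighbourhood of $S$, and $\Delta Q>0$ on $S$;
\item $Q>\check Q$ outside $S$.
\end{itemize}
\end{defn}

In this case $d\sigma=\pi^{-1}e^L1_S\,d^2z$, where $L=\log\Delta Q$. Let $\chi$ be the Euler characteristic of $S$ and $\nu$ the number of intervals in $S\cap\R$. Let $\kappa$ be the curvature of $\partial S$, with the sign for which $\int_{\partial S}\kappa|dz|=2\pi\chi$.

We write $f^S$ for the function that equals $f$ on $S$ and is the bounded harmonic extension of $f$ outside. Put
\[
\cE(f,g)=-\int_Sf\,\nabla^2g\,d^2z-\int_{\partial S}f\,\partial_{\mathbf n}(g^S-g)\,|dz|,
\]
where the outward normal derivative is taken from outside $S$. For smooth $f$ and $g$ this is $\int_\C\nabla f^S\cdot\nabla g^S$. The definition also makes sense for $f=\log|y|$.

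Each component $\Omega$ of $(\C\cup\{\infty\})\setminus S$ is simply connected. We call it \emph{real} if it meets $\R$. There are $\nu$ real components, and the others come in conjugate pairs. Mark a point $a\in\Omega$, taking $a=\infty$ in the unbounded component, real points in the other real components, and conjugate points in conjugate components. Put $\epsilon=1$ if $a=\infty$ and $\epsilon=-1$ otherwise. Let $z(\xi)$, $\xi=s+i\theta$, be the conformal map from the half-cylinder $s>0$, $\theta\in\R/2\pi\mathbb Z$, onto $\Omega\setminus\{a\}$ for which
\[
z'(\xi)\sim c\,e^{\epsilon\xi}\quad(s\to\infty),\qquad c>0.
\]
On $s=0$ define a smooth real function $\gamma=\sum_j\gamma_je^{ij\theta}$ by
\[
\gamma=\log\frac{y}{\sin\theta}\quad(\Omega\text{ real}),\qquad \gamma=\log|2y|\quad(\Omega\text{ not real}).
\]
To each component we attach the numbers
\[
f_\Omega=\frac1{24\pi}\iint\Big|\frac{z''}{z'}-\epsilon\Big|^2ds\,d\theta-\frac\epsilon6\log c,\qquad
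g_\Omega=\frac12\sum_{j\ge1}j|\gamma_j|^2-1_{\{\Omega\text{ real}\}}\sum_{j\ge1}\gamma_{2j}.
\]
Finally, we set
\begin{align}
\cF&=\frac1{32\pi}\Big(\cE(L,L)-\int_S\nabla^2L\Big)-\frac1{96\pi}\int_S|\nabla L|^2-\frac1{24\pi}\int_{\partial S}\kappa L\,|dz|+\sum_\Omega f_\Omega,\label{F}\\
\cG&=-\frac1{8\pi}\,\cE(\log|y|,L)+\sum_\Omega g_\Omega.\label{G}
\end{align}

\subsection{The expansion of the partition function}

\begin{thm}\label{t:main}
Let $Q$ be regular. As $N\to\infty$,
\begin{multline*}
\log Z_N(Q)=-2N^2I+\frac N2\log\frac{\pi^3}N+N\int\Big(\log|2y|-\frac L2\Big)d\sigma-\frac\chi{24}\log(2N)\\
+\frac\chi2\,\zeta'(-1)+\frac{2-\nu}4\log2+\frac{\cF+\cG}2+O\Big(\frac1N\Big),
\end{multline*}
where $\zeta$ is the Riemann zeta function.
\end{thm}

\begin{rem}
1) The theorem holds for every choice of marked points, so $\cF+\cG$ does not depend on them. The error is uniform over the regular families defined in Section~\ref{s:toeplitz}.

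2) The functional $\cF$ is the one predicted in \cite{ZW} for the complex gas. The functional $\cG$ is due to the mirror charges.

3) Let $Q$ be radial, with droplet $r_0\le|z|\le r_1$. Then $2-\nu=\chi$, each $g_\Omega$ vanishes, and $\cG=\frac14(L(r_0)-L(r_1))$. We recover the expansions of \cite{BKS}. In general, each conjugate pair of holes lowers $\chi$ by two and leaves $\nu$ unchanged. The topological constant is therefore not a function of $\chi$ alone.

4) Consider the induced ensemble with several inserted determinants, $Q=|z|^2-\sum_it_i\log|z-a_i|^2$, where the charges $t_i>0$ are placed symmetrically. Suppose the discs $|z-a_i|^2\le t_i$ are disjoint and lie in $|z|^2<1+\sum t_i$. Then
\[
\cF=\frac1{12}\log\frac{\prod_it_i}{1+\sum_it_i},\qquad
\cG=-\frac12\sum_{a_i\notin\R}\log(1-q_i^2),\qquad
q_i=\frac{|\im a_i|-\sqrt{(\im a_i)^2-t_i}}{\sqrt{t_i}} .
\]
\end{rem}

\subsection{Fluctuations of linear statistics}
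For the complex gas, the following result is due to Rider and Vir\'ag \cite{RV} and to Ameur, Hedenmalm and Makarov \cite{AHM}.

\begin{thm}\label{t:clt}
Let $Q$ be regular, and let $f\in C_c^\infty(\C)$ be real and even. Then $\sum_{j=1}^Nf(z_j)-N\int f\,d\sigma$ converges in distribution, and with all exponential moments, to a Gaussian variable with variance $\frac1{8\pi}\cE(f,f)$ and mean
\[
\frac1{16\pi}\Big(\int_S\nabla^2f+\cE(2\log|y|-L,f)\Big).
\]
\end{thm}

\section{The skew product and its Toeplitz operator}\label{s:toeplitz}

\subsection{Notation}
We shall vary the number of particles at fixed weight. We therefore consider \emph{regular pairs} $(Q,m)$, defined as above but with $\sigma$ of total mass $m$ and $\liminf Q/\log|z|^2>m$. Let $n$ be a large parameter for which $N=nm/2$ is an integer, and let $Z(Q,m)$ be the integral \eqref{Z} with $W=e^{-nQ}$. Put $\cR(Q,m)=\log Z(Q,m)-\cA(Q,m)$, where
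\begin{multline*}
\cA(Q,m)=-\frac{n^2}2I+\frac{nm}4\log\frac{2\pi^3}n+\frac n2\int\Big(\log|2y|-\frac L2\Big)d\sigma\\
-\frac\chi{24}\log n+\frac\chi2\zeta'(-1)+\frac{2-\nu}4\log2+\frac{\cF+\cG}2 .
\end{multline*}
Both $Z$ and $\cA$ are unchanged under $(n,Q,m)\mapsto(nm,Q/m,1)$; for $\cA$ this uses $\int\kappa|dz|=2\pi\chi$. Theorem~\ref{t:main} says that $\cR=O(1/n)$.

A \emph{regular family} is a family of regular pairs, indexed by a compact box in some Euclidean space, with two properties. First, the mass, the curves $\partial S$ and the restriction of $Q$ to a neighbourhood of $S$ depend smoothly on the parameter, while the marked points are fixed. Second, for each $\delta>0$ there is $c_\delta>0$ such that $Q-\check Q\ge c_\delta\log(2+|z|)$ at distance at least $\delta$ from $S$, for all members. The constants below depend only on these lower bounds, on the geometry of $S$, and on finitely many derivatives of the data. They are therefore uniform over regular families.

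Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(W\,d^2z)$, and let $\|\cdot\|_K$ be the norm restricted to a set $K$. Let $\cP_j$ be the space of polynomials of degree less than $j$, let $P$ be the orthogonal projection onto $\cP_{2N}$, and put $T_hp=P(hp)$. With $q^*(z)=\overline{q(\bar z)}$, the skew product is the antisymmetric bilinear form
\[
B(p,q)=\int(z-\bar z)\,p(z)q(\bar z)\,W\,d^2z=i\,(2yp,q^*).
\]
De Bruijn's formula gives \cite{Kan,AIS}
\begin{equation}\label{pf}
Z(Q,m)=\Pf\big[B(z^i,z^j)\big]_{i,j=0}^{2N-1}.
\end{equation}

\subsection{A priori bounds}
Put $D=\partial-n\,\partial Q$.

\begin{lem}\label{l:point}
For $p\in\cP_{2N}$ we have $|D^jp|^2W\le C_jn^{j+1}\|p\|^2$ in a neighbourhood of $S$. On all of $\C$,
\[
|p|^2\le C\min\big(n\|p\|^2,\;n^2\|yp\|^2\big)\,e^{n\check Q}.
\]
Consequently $\|(1+|z|)p\|\le C\|p\|$ and $\|p\|\le Cn\|yp\|$.
\end{lem}

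\begin{proof}
Fix $z_0$ near $S$, and put $H=\frac12Q(z_0)+\sum_{i=1}^{j+1}\partial^iQ(z_0)(z-z_0)^i/i!$ and $u=pe^{-nH}$. On the disc of radius $n^{-1/2}$ about $z_0$ we have $|u|^2\asymp|p|^2W$, and at its centre $|D^jp|^2W=|u^{(j)}|^2$. Cauchy's estimate gives the first claim.

The mean of $\log(ny^2)$ over the disc is bounded below. Subharmonicity of $\log|u|$ and Jensen's inequality therefore give $|u(z_0)|^2\le Cn^2\|yp\|^2$. The bounds on $|p|^2e^{-n\check Q}$ extend from $S$ to $\C$ by the maximum principle. In particular, the complement of a neighbourhood of $S$ contributes exponentially little to the norms, and the last claims follow.
\end{proof}

\begin{prop}\label{p:inv}
Let $\cH=q_0\cP_{2M}\subset\cP_{2N}$, where $q_0$ is a nonzero polynomial with real coefficients. The compression of multiplication by $2y$ to $\cH$ has an inverse of norm at most $Cn^3$.
\end{prop}

\begin{proof}
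Consider the ensembles with weight $|q_0|^2W$ and with $M$ or $M-1$ particles. Let $r$ be the ratio of their partition functions, and let $\E$ refer to the one with $M-1$ particles. With $X(z)=q_0(z)\prod_{j<M}(z-z_j)(z-\bar z_j)$ we have $2Mr=\E\|2yX\|^2$.

For $p\in\cH$, write the Lagrange interpolation formula for $p/q_0$ at the $2M$ points $z_j,\bar z_j$, and average over the $M$-particle ensemble. All $2M$ terms have the same mean, and we obtain
\[
p(u)=\int\frac{u-\bar z}{ir}\,\E\big[X(u)\overline{X(z)}\big]\;2y\,p(z)\,W(z)\,d^2z .
\]
This is the known expression for the skew kernel through characteristic polynomials \cite{AB}. It exhibits the inverse as an integral operator on $\cH$. By Lemma~\ref{l:point}, its Hilbert--Schmidt norm is at most
\[
2r^{-1}\E\big[\|zX\|\,\|X\|\big]\le Cn^2r^{-1}\E\|2yX\|^2\le Cn^3.\qedhere
\]
\end{proof}

\begin{cor}\label{c:out}
If two regular pairs have the same droplet and their potentials agree near it, then their remainders $\cR$ differ by an exponentially small amount.
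\end{cor}

\begin{proof}
The values of $\cA$ agree. By \eqref{pf}, the squared ratio of the partition functions is $\det(1+T_{2y}^{-1}T')$, where $(T'p,q)=\int2y\,p\bar q\,(W'-W)$ and $W'$ is the second weight. By Lemma~\ref{l:point}, $T'$ is exponentially small.
\end{proof}

The next lemma turns almost holomorphic functions into polynomials.

\begin{lem}\label{l:dbar}
Let $V\le Q$ be subharmonic on $\C$ and equal to $Q$ on a smoothly bounded set $S'\subset S$. Let $\varpi\ne0$ be a fixed polynomial. Let $\varphi$ be smooth and supported in $S'$, with $\Delta\varphi=o(n)$. If $g$ is smooth and supported in $S'$, then $\db u=g$ has a solution with
\[
\int|u|^2\,|\varpi|^{-4}(1+|z|)^{4\deg\varpi+4}e^{-nV-\varphi}\le\frac Cn\int|g|^2e^{-\varphi}W.
\]
In particular, $\|ue^{-\varphi/2}\|\le Cn^{-1/2}\|ge^{-\varphi/2}\|$.
\end{lem}

\begin{proof}
Take a smooth probability density $\mu$ supported in the interior of $S'$. Apply Theorem~\ref{a:hor} with
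$\Phi=nV+\varphi+\log|\varpi|^4-(2\deg\varpi+2)\,\mu*\log|\cdot|^2$.
\end{proof}

\section{Variation of the potential inside the droplet}\label{s:bulk}

In this section we prove the following.

\begin{prop}\label{p:bulk}
Let $(Q,m)$ be regular. Let $f$ be smooth, real, even and supported in the interior of $S$, with $\Delta(Q+f)>0$ on $S$. Then $\cR(Q+f,m)=\cR(Q,m)+O(1/n)$.
\end{prop}

\subsection{Products of Toeplitz operators}
Let $K$ and $K'$ be compact subsets of the interior of $S$, with $K$ in the interior of $K'$.

\begin{lem}\label{l:loc}
If $u$ is smooth and orthogonal to $\cP_{2N}$, then $\|u\|_K\le C_J(n^{-J}\|u\|+\|\db u\|_{K'})$ for every $J$.
\end{lem}

\begin{proof}
Take cutoff functions $\eta_0,\eta$ supported in $K'$, with $\eta_0=1$ on $K$ and $\eta=1$ on the support of $\eta_0$. Put $\varphi=2J\eta_0\log n$, $h=\eta ue^\varphi$ and $x=\|ue^{\varphi/2}\|$. Lemma~\ref{l:dbar} with $V=\check Q$ gives $p\in\cP_{2N}$ such that $\|(h-p)e^{-\varphi/2}\|\le Cn^{-1/2}\|e^{-\varphi/2}\db h\|$. Hence
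\[
x^2-\|u\|^2\le(u,h)=(u,h-p)\le Cn^{-1/2}x\big(x\log n+n^J\|\db u\|_{K'}\big).
\]
Since $x\ge n^J\|u\|_K$, the claim follows.
\end{proof}

The next lemma is a local form of the Berezin--Toeplitz product expansion \cite{BMS}. We include a proof because we need its parity statement.

\begin{lem}\label{l:prod}
Let $\tau$ be smooth and real, with $\tau=O(1+|z|)$, and suppose that $\tau-2y$ is constant on $K'$. There are real differential operators $C_1,C_2,\dots$ with smooth coefficients, depending only on $Q$, such that
\[
\tfrac12(T_hT_\tau+T_\tau T_h)=T_{\tau h}+\sum_{1\le j<J}n^{-j}T_{C_jh}+O(n^{-J})
\]
in operator norm, for every $J$ and every real smooth $h$ supported in $K$. Each $C_j$ maps even functions to odd functions.
\end{lem}

\begin{proof}
Let $p\in\cP_{2N}$. For a smooth function $\alpha$, call $n^{-l}\alpha D^jp$ a monomial of weight $l-j/2$. By Lemma~\ref{l:point}, a monomial of weight $k$ has norm $O(n^{1/2-k}\|p\|)$ on compact subsets of $S$. From $[\db,D]=-n\Delta Q$ and $[D,\alpha]=\partial\alpha$ we get
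\[
\db D(\alpha D^jp)=-n(j+1)\Delta Q\,\alpha D^jp+\cdots,
\]
where the omitted monomials have weight larger by at least $\frac12$. By successive elimination we find a finite sum $v$ of monomials of weight at least $1$ such that $\db Dv-ip$ consists of monomials of arbitrarily large weight.

Let $\eta$ be a cutoff function supported in the interior of $S$ and equal to $1$ near $K'$. Integration by parts gives $P(Du)=0$ for all smooth $u$ supported in $S$. Thus $(1-P)(\tau p)-D(\eta v)$ is orthogonal to $\cP_{2N}$. Since $\db\tau=i$ on $K'$, Lemma~\ref{l:loc} shows that this function is $O(n^{-J}\|p\|)$ in norm on $K$. Therefore
\[
T_hT_\tau p=T_{\tau h}p+P(v\,\partial h)+O(n^{-J}\|p\|).
\]
A monomial $n^{-l}\alpha D^jp$ of $v$ contributes $(-1)^jn^{-l}T_{\partial^j(\alpha\partial h)}p$. Averaging with the adjoint replaces each symbol by its real part, and this defines the operators $C_l$.

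Finally, $\partial$, $\db$ and multiplication by $\Delta Q$ commute with the map $\alpha\mapsto\alpha^*$, whereas the source $i$ changes sign under it. Hence $\alpha^*=-\alpha$ for every coefficient of $v$. It follows that $\re\partial^j(\alpha\partial h)$ is odd when $h$ is real and even.
\end{proof}

\subsection{Proof of Proposition \ref{p:bulk}}
The pairs $(Q+uf,m)$, $0\le u\le1$, form a regular family with droplet $S$. By \eqref{pf},
\[
\partial_u\log Z=-\tfrac n2\Tr(T_{2y}^{-1}T_{2yf}).
\]
From now on we write $Q$ for $Q+uf$, and we put $f_1=\partial_uL=e^{-L}\Delta f$. We claim that
\begin{equation}\label{trace}
\Tr(T_{2y}^{-1}T_{2yf})=\frac1\pi\int\Big[nf\Delta Q+\Big(\frac L2-\log|2y|\Big)\Delta f+\frac1n\Big(\frac L6-\frac{\log|2y|}2\Big)\Delta f_1\Big]+O(n^{-2}).
\end{equation}
This proves the proposition. Indeed, $\partial_uI=\int f\,d\sigma$ and $\partial_u\sigma=\pi^{-1}\Delta f\,d^2z$, while \eqref{F} and \eqref{G} give
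\[
\partial_u\cF=-\frac1{6\pi}\int L\,\Delta f_1,\qquad\partial_u\cG=\frac1{2\pi}\int\log|2y|\,\Delta f_1 .
\]
Hence $\partial_u\cR=O(1/n)$.

To prove \eqref{trace}, let $K$ be the support of $f$. Introduce a parameter $\lambda$ and define
\[
g_0=f,\qquad g_j=-\frac1{2y+\lambda}\sum_{i=1}^jC_ig_{j-i},\qquad g=\sum_{j<6}n^{-j}g_j .
\]
We use these functions in two cases.
\begin{enumerate}
\item[(a)] $\lambda=0$ and $\tau=2y$. By induction, each sum above is odd, so each $g_j$ is smooth and even.
\item[(b)] $\lambda$ is large and positive, and $\tau$ is a smooth positive function that equals $2y+\lambda$ on $K'$ and equals $1$ outside a compact subset of the interior of $S$.
\end{enumerate}
In both cases $\frac12(T_gT_\tau+T_\tau T_g)=T_{\tau f}+O(n^{-6})$ by Lemma~\ref{l:prod}, and $\|T_\tau^{-1}\|\le Cn^3$. By Theorem~\ref{a:berg},
\[
\Tr(T_\tau^{-1}T_{\tau f})=\Tr T_g+O(n^{-2})=nb_0(\lambda)+b_1(\lambda)+n^{-1}b_2(\lambda)+O(n^{-2}).
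\]
Each $b_i(\lambda)$ is a finite sum $\sum_{l\le M}\int h_l\,(2y+\lambda)^{-l}$, with $h_l\in C_c^\infty$ independent of $\lambda$. It is analytic off a real interval. As $\lambda\to i0$, it tends to the value of the distribution $(2y+i0)^{-M}$ on $\sum_lh_l(2y)^{M-l}$. This test function is $(2y)^M$ times the smooth integrand of case (a). So the limit is the coefficient in case (a).

In case (b), the trace equals $\Tr T_f$ computed for the potential $Q-n^{-1}\log\tau$. Theorem~\ref{a:berg} evaluates it as the right side of \eqref{trace} with $\log(2y+\lambda)$ in place of $\log|2y|$. Continue the three coefficients analytically to $\lambda=i0$ and take real parts. This gives \eqref{trace}. \qed

\section{Skew-orthogonal norms at the boundary of the droplet}\label{s:edge}

\subsection{Removing particles through one boundary component}
Let $(Q,m)$ be regular, and fix a component $\Omega$ with marked point $a$. Put $d=1$ if $\Omega$ is real. Otherwise put $d=2$ and suppose that $\im a>0$. Let $\varpi=(z-a)(z-\bar a)$, or $\varpi=1$ if $a=\infty$. Define
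\begin{equation}\label{peel}
Q_t=Q-dt\log|\varpi|,\qquad m_t=m-dt,\qquad t_k=\frac{2k}{dn}.
\end{equation}
We assume that the pairs $(Q_t,m_t)$, $0\le t\le t_*$, form a regular family. By Theorem~\ref{a:stab} this holds for small $t_*$.

\begin{prop}\label{p:edge}
For $t_k\le t_*$ we have $\cR(Q_{t_k},m_{t_k})=\cR(Q,m)+O(1/n)$.
\end{prop}

We first describe the motion of the droplet. The symbols $S$, $\Omega$, $\xi$, $c$ and $\gamma$ now refer to the pair $(Q_t,m_t)$. Brackets $\av{\cdot}$ denote the mean over $\theta$ on $s=0$, and inside them $\nabla$ is taken in the variables $(s,\theta)$. Put
\[
\ell=\log|z'|^2,\qquad\Lambda=L+\ell,\qquad v=\tfrac12e^{-\Lambda},\qquad\cN f=\partial_s(f^S-f)\big|_{s=0+}.
\]
The function $V_t=\check Q_t+dt\log|\varpi|$ is subharmonic, is at most $Q$, and equals $Q$ exactly on the droplet. By Theorem~\ref{a:stab}, $-\partial_tV_t$ is the even function that equals $2s$ in $\Omega$ and vanishes outside $\Omega$ and its mirror image. So only these components move. As $t$ decreases, $\sigma$ gains the measure $d\theta/2\pi$ on $\partial\Omega$, and this curve advances in the direction of increasing $s$ with speed $v$.

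A dot will denote $-\partial_t$, computed for the motion of $\partial\Omega$ alone. We have $\dot z=z'Y$, where $Y=v+i\tilde v$ is bounded and holomorphic on the half-cylinder and $Y(\infty)=\av v$. In particular, $\epsilon\,\dot c/c=\av v$.

Let $\omega(t)=\check Q_t(a)$, or $\omega(t)=\lim_{z\to\infty}(\check Q_t-m_t\log|z|^2)$ if $a=\infty$. Differentiating the minimal energy, and letting $z\to a$ in $-\partial_tV_t=2s$, we find
\begin{equation}\label{omega}
-\partial_tI=d\,\omega,\qquad\omega'=2\epsilon\log c+\mathrm{const},\qquad\omega''=-2\av v .
\end{equation}
The skew-orthogonal norms are the ratios $r_k=Z(Q_{t_k},m_{t_k})/Z(Q_{t_{k+1}},m_{t_{k+1}})$.

\begin{prop}\label{p:norm}
Let $t_{k+1}\le t_*$. With all quantities evaluated at $t=(t_k+t_{k+1})/2$,
\[
\log r_k=-n\omega+\frac12\log\frac{2\pi^3}n+\Big\langle\log|2y|-\frac L2\Big\rangle+\frac1n\Big(\dot\cF+\dot\cG+\frac{\av v}{3d^2}\Big)+O(n^{-2}).
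\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:edge}]
By \eqref{omega}, $\cA(Q_{t_k},m_{t_k})-\cA(Q_{t_{k+1}},m_{t_{k+1}})$ is the mean over $[t_k,t_{k+1}]$ of
\[
-n\omega+\tfrac12\log(2\pi^3/n)+\av{\log|2y|-L/2}+n^{-1}(\dot\cF+\dot\cG).
\]
Up to $O(n^{-2})$, this mean exceeds the value at the midpoint by $-\frac n{24}(2/dn)^2\omega''=\av v/(3d^2n)$. It is therefore $\log r_k+O(n^{-2})$. Now sum over $k$.
\end{proof}

The rest of this section is the proof of Proposition~\ref{p:norm}.

\subsection{An exact formula for the norms}
Let $\cH_k=\varpi^k\cP_{2N-2k}$. Call $p,q\in\cH_k$ an \emph{adapted pair} in the following cases:
\begin{itemize}
\item $a=\infty$, $\deg p=2N-2k-2$ and $\deg q=2N-2k-1$;
\item $a$ is real, and $p,q$ vanish at $a$ to the exact orders $2k+1$ and $2k$;
\item $a$ is not real, and $p,q$ vanish to exact order $k$ at $a$ and to higher order at $\bar a$.
\end{itemize}
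Write $\lc$ for the leading coefficient at $a$. Put $\beta_k=1$ if $d=1$, and $\beta_k=|a-\bar a|^{2k+1}$ if $d=2$. Then
\begin{equation}\label{exact}
r_k=\frac{\beta_k\,|(2yp,q)|}{|\lc(p)\lc(q)|}\qquad\text{if }p,q\text{ are adapted and }B(p,\cH_{k+1})=0.
\end{equation}
Indeed, $Z(Q_{t_k},m_{t_k})$ is the Pfaffian of $B$ in the basis $\varpi^kz^j$ of $\cH_k$. The change to the basis $p,q^*,\varpi^{k+1}z^j$ has a determinant of modulus $|\lc(p)\lc(q)|/\beta_k$. Expanding the new Pfaffian along the row of $p$ gives \eqref{exact}.

Given any adapted pair, we can achieve $B(p,\cH_{k+1})=0$ by subtracting an element of $\cH_{k+1}$ from $p$. This preserves $\lc(p)$. By Proposition~\ref{p:inv}, it multiplies $\|p\|$ by at most $Cn^3$. We shall need no further information about the corrected polynomial.

\subsection{Trial polynomials}
Fix $t=(2k+1)/(dn)$, and let $\gamma^S$ be the bounded harmonic extension of $\gamma$ to $\Omega$. Define zero-free holomorphic functions $E_\pm$ on the half-cylinder, up to constant phases, by
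\[
|E_\pm|^2=\exp\big(nV_t+\tfrac12L^S-\tfrac12\ell-\gamma^S\pm(2-d)s\big).
\]
For our choice of $t$ they are single-valued. At $a$, the functions $E_-$ and $E_+$ have the orders required of $p$ and $q$ in an adapted pair. Since $\av\gamma=\av{\log|2y|}$,
\begin{equation}\label{lc}
|\lc(E_-)\lc(E_+)|=\beta_k\exp\big(n\omega-\av{\log|2y|-L/2}\big).
\end{equation}

Write $\log E_\pm=\frac n2\mathcal V+\mathcal W_\pm$, where $\re\mathcal V=V_t$. Extend $z(\xi)$, $\mathcal V$ and $\mathcal W_\pm$ smoothly to $s>-\delta$, for a small fixed $\delta$. The $\db$-derivatives of the extensions vanish to infinite order on $s=0$. The same holds for the other holomorphic functions that we extend below. Put $R=Q-\re\mathcal V$ and $U=\frac12(\ell+L^S)$, with $U$ also extended smoothly. Then $R=R_s=0$ on $s=0$, and $R_{ss}+R_{\theta\theta}=4e^\Lambda$ for small $s\ge0$. Hence
\begin{equation}\label{Rexp}
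R=\frac1v\Big(s^2+\frac{\Lambda_s}3s^3+\frac{\Lambda_{ss}+\Lambda_s^2-\Lambda_{\theta\theta}-\Lambda_\theta^2}{12}s^4\Big)+O(s^5),
\end{equation}
with coefficients taken on $s=0$. For a suitable choice of the phases,
\[
2y\,E_-\overline{E_+}\,W\,d^2z=w\,e^{U-nR}\,ds\,d\theta .
\]
Here $w$ is smooth, and for $s\ge0$
\[
w=2iy\,e^{-i\theta-\gamma^S}\quad(d=1),\qquad w=2y\,e^{-\gamma^S}\quad(d=2).
\]
On $s=0$ we thus have $w=1-e^{-2i\theta}$ or $w=1$, respectively.

From $nV_{t_k}=nV_t+2s/d+O(1)$ we get $|E_\pm|^2W\le C\exp(-n(Q_{t_k}-\check Q_{t_k}))$ in $\Omega$. The region $s\ge\delta/2$ therefore contributes exponentially little to the integrals below.

Let $\eta(s)$ be smooth, equal to $1$ for $s\ge-\delta/2$ and to $0$ near $s=-\delta$. Fix a large $J$, and put
\[
A=1+\sum_{1\le j<J}n^{-j}a_j.
\]
The functions $a_j$, to be chosen below, are holomorphic for $s>0$, smooth up to $s=0$, and vanish at $s=\infty$. The $\db$-derivatives of $\eta E_-$ and $\eta E_+A$ are supported in the droplet. By \eqref{Rexp}, their norms are $O(n^{-\infty})$.

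Correct both functions by Lemma~\ref{l:dbar} with $V=V_t$. The weight in that lemma forces the corrections to be of lower order at $a$, $\bar a$ and $\infty$, so we obtain an adapted pair with unchanged leading coefficients. Then make the correction described after \eqref{exact}. The resulting pair satisfies
\[
B(p,\cH_{k+1})=0,\qquad\|p\|\le Cn^3,\qquad\|q-\eta E_+A\|=O(n^{-\infty}),
\]
and $\lc(p)=\lc(E_-)$, $\lc(q)=\lc(E_+)$. The function $\phi=p/E_-$ is bounded and holomorphic for $s>0$, with $\phi(\infty)=1$, and
\begin{equation}\label{pair}
(2yp,q)=\iint\phi\,\eta w\bar A\,e^{U-nR}\,ds\,d\theta+O(n^{-\infty}).
\end{equation}
By Lemma~\ref{l:point} there is an exponent $C_0$, independent of $J$, such that for $|s|<\delta$ and every $M$
\begin{equation}\label{phi}
|\phi|\le n^{C_0}e^{nR/2},\qquad|\db\phi|\le C_Mn^{C_0}|s|^Me^{nR/2}.
\end{equation}

\subsection{Reduction to the boundary}
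\begin{lem}\label{l:red}
There are linear operators $\cL_j$, from smooth functions near $s=0$ to smooth functions of $\theta$, with the following property. If $b$ is smooth and supported in $|s|<\delta$, and $\phi$ satisfies \eqref{phi}, then
\[
\iint\phi\,b\,e^{U-nR}\,ds\,d\theta=\sqrt{\frac{2\pi^3}n}\Big(\sum_{j<J}n^{-j}\av{\phi\,\cL_jb}+O(n^{C_0-J})\Big).
\]
We have $\cL_0b=b|_{s=0}$. If $\phi$ is independent of $n$ and holomorphic near $s=0$, and $X=\phi b$, then
\begin{equation}\label{L1}
\av{\phi\,\cL_1b}=\big\langle v\big(\tfrac14X_{ss}+\tfrac14X_s\,\cN L+\Pi X\big)\big\rangle,\qquad
\Pi=\frac{(\cN L)^2-\nabla^2L}{16}+\frac{3\Lambda_\theta^2-\Lambda_s^2}{48}.
\end{equation}
\end{lem}

\begin{proof}
Here $\db$ refers to the variable $\xi$. Write $R=\rho^2$, with $\rho$ smooth and $\rho_s>0$. Let $b_0$ be smooth and supported in $|s|<\delta$, with $b_0=be^U/\db\rho$ on $s=0$ and $\db b_0=O(|s|^\infty)$. Then $be^U=b_0\,\db\rho+b_1\,\db R$ with $b_1$ smooth. The function
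\[
\Theta=\int_{-\infty}^\rho e^{-nx^2}dx-\sqrt{\pi/n}\;1_{\{s>0\}}
\]
is $O(e^{-nR})$, and $\db\Theta=e^{-nR}\,\db\rho-\frac12\sqrt{\pi/n}\,\delta_0(s)$. On $s=0$ we have $\db\rho=e^U/\sqrt2$. Integrating by parts in both terms and using \eqref{phi}, we get
\[
\iint\phi\,b\,e^{U-nR}=\sqrt{\frac{2\pi^3}n}\,\av{\phi b}+\frac1n\iint\phi\,(\db b_1)\,e^{-nR}+O(n^{-\infty}).
\]
Iteration defines the $\cL_j$. They depend only on the Taylor series of $b$ along $s=0$.

For fixed $\phi$, compare this expansion with Laplace's method in $s$. By \eqref{Rexp}, the coefficient of $1/n$ is
\[
\Big\langle ve^{-U}\Big(\frac{(e^UX)_{ss}-\Lambda_s(e^UX)_s}4+e^UX\Big(\frac{\Lambda_s^2}{24}-\frac{\Lambda_{ss}-\Lambda_{\theta\theta}-\Lambda_\theta^2}{16}\Big)\Big)\Big\rangle .
\]
Substituting $2U_s=\Lambda_s+\cN L$, $2U_{ss}=-\Lambda_{\theta\theta}$ and $\Lambda_{ss}=\nabla^2L-\Lambda_{\theta\theta}$ gives \eqref{L1}.
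\end{proof}

\subsection{The Wiener--Hopf problem}
Collecting powers of $n$, we have
\[
\sum_{j<J}n^{-j}\cL_j(w\bar A)=\sum_{j<J}n^{-j}H_j+O(n^{-J}),\qquad H_0=w,\qquad H_j=w\bar a_j+u_j .
\]
The smooth function $u_j$ depends only on $a_1,\dots,a_{j-1}$, and $u_1=\cL_1w$. We choose $a_j$ so that $H_j$ has no positive Fourier modes. For $l\ge1$, we take the $l$th Fourier coefficient of $\bar a_j$ to be
\[
-\sum_{i\ge0}\hat u_j(l+2i)\quad(d=1),\qquad-\hat u_j(l)\quad(d=2).
\]
These coefficients decay rapidly. Thus $a_j$ is smooth, even though $w$ has zeros when $d=1$.

Neither $\phi$ nor $H_j$ has positive modes, so $\av{\phi H_j}=\av{H_j}$. The unknown function $\phi$ has dropped out. Take $J\ge C_0+2$. Then \eqref{exact}, \eqref{lc} and \eqref{pair} give Proposition~\ref{p:norm}, with $\re\av{H_1}$ as the coefficient of $1/n$.

If $d=2$, then $\av{H_1}=\av{\cL_1w}$. If $d=1$, then
\[
\av{H_1}=\sum_{i\ge0}\hat u_1(2i)=\lim_{\varepsilon\downarrow0}\big\langle(1-e^{-2(\xi+\varepsilon)})^{-1}\cL_1w\big\rangle .
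\]
So $\av{H_1}$ is given by \eqref{L1} with
\[
X=\frac{iy\,e^{s-\gamma^S}}{\sinh\xi}\quad(d=1),\qquad X=2y\,e^{-\gamma^S}\quad(d=2).
\]
Here and below, holomorphic functions with poles on $s=0$ stand for their distributional boundary values from $s>0$. In both cases $X=1$ on $s=0$.

\subsection{The first correction as a total derivative}
Adding the three identities of the next lemma completes the proof of Proposition~\ref{p:norm}.

\begin{lem}
We have
\begin{align}
\av{v\Pi}&=\dot\cF+\tfrac1{12}\av v,\label{id1}\\
\tfrac14\re\av{vX_s\,\cN L}&=-\tfrac1{8\pi}\dot\cE(\log|y|,L),\label{id2}\\
\tfrac14\re\av{vX_{ss}}&=\dot g_\Omega+\tfrac{2-d}4\av v.\label{id3}
\end{align}
\end{lem}

\begin{proof}
For a fixed smooth $f$, the variation of $f^S$ has boundary values $-v\,\cN f$. Green's formula then gives Hadamard's formula
\begin{equation}\label{had}
\dot\cE(f,g)=2\pi\av{v\,\cN f\,\cN g}.
\end{equation}

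\emph{Proof of \eqref{id1}.} Put $\mu=z''/z'=\frac12(\ell_s-i\ell_\theta)$, so that $\dot\mu=(Y'+\mu Y)'$. Stokes' formula gives
\[
\frac1{2\pi}\Big(\iint|\mu-\epsilon|^2\Big)^{\textstyle\cdot}=-\re\av{(\bar\mu-\epsilon)(Y'+\mu Y)}=\av{v(\ell_{\theta\theta}-\tfrac14|\nabla\ell|^2+1)}.
\]
In the last step we used $\av{\bar\mu Y'}=\av{\overline{\mu'}Y}=\av{2Y\re\mu'}$ and $2\re\mu'=-\ell_{\theta\theta}$.

Under a normal displacement $h$, the measure $\kappa|dz|$ changes by $-h_{xx}|dz|$, where $x$ is arc length. Here $h=ve^{\ell/2}$, $|dz|=e^{\ell/2}d\theta$ and $\kappa|dz|=\frac12\ell_s\,d\theta$. Hence
\[
\frac1{2\pi}\Big(\int_{\partial S}\kappa L|dz|\Big)^{\textstyle\cdot}=\av{v(\tfrac12\nabla\ell\cdot\nabla L-L_{\theta\theta})}.
\]
Together with \eqref{had}, these formulae give
\[
\dot\cF=\tfrac1{16}\av{v((\cN L)^2-\nabla^2L)}+\tfrac1{12}\av{v(\Lambda_{\theta\theta}-\tfrac14|\nabla\Lambda|^2+1)}-\tfrac16\av v .
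\]
Since $v=\frac12e^{-\Lambda}$, we have $\av{v\Lambda_{\theta\theta}}=\av{v\Lambda_\theta^2}$, and \eqref{id1} follows.

\emph{Proof of \eqref{id2} and \eqref{id3} for $d=2$.} Put $f=\log2y$, so that $X=e^{f-f^S}$ and $\nabla^2f=-|\nabla f|^2$. On $s=0$ we get $X_s=-\cN f$ and $X_{ss}=(\cN f)^2-|\nabla f|^2$. Also $8\pi g_\Omega=\int_\Omega|\nabla f^S|^2$. Both identities now follow from \eqref{had}.

\emph{Proof of \eqref{id2} and \eqref{id3} for $d=1$.} Let $\Gamma=\gamma^S_s-i\gamma^S_\theta$ and $K=\coth\xi-1=2\sum_{j\ge1}e^{-2j\xi}$. Both are holomorphic and vanish at $s=\infty$, and $\sin\theta\,\im K=-\cos\theta$ on $s=0$. Let $u=y_s/y$, which is smooth. Write $X=e^\psi\,i\sin\theta/\sinh\xi$, where $\psi=\log(y/\sin\theta)+s-\gamma^S$ is smooth. Since $y$ is harmonic, on $s=0$ we have
\[
\psi=0,\qquad\psi_s=1+u-\re\Gamma,\qquad\psi_{ss}=1-u^2-\gamma_\theta^2-2\gamma_\theta\cot\theta .
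\]
The first two $s$-derivatives of $i\sin\theta/\sinh\xi$ on $s=0$ are $-1-K$ and $1+4K+2K^2$. Therefore
\begin{equation}\label{Xss}
\re X_s=u-\re(\Gamma+K),\qquad\re X_{ss}=1-2u\re(\Gamma+K)+\re\Psi,
\end{equation}
where $\Psi=\Gamma^2+2\Gamma K+2K(1+K)$.

In $\Omega$ we have $(\log|2y|)^S=\gamma^S+\log|1-e^{-2\xi}|$, so $\re X_s=-\cN\log|y|$. Apply \eqref{had} with $f=\frac12\log(y^2+\varepsilon^2)$ and $g=L$, integrate in $t$, and let $\varepsilon\to0$. On $s=0$, $f\to\log|y|$ in $L^1$ and $f_s\to u$ boundedly almost everywhere. This gives \eqref{id2}.

Next, the definition of $g_\Omega$ gives $4\dot g_\Omega=-2\av{\dot\gamma\,\re(\Gamma+K)}$, and $\dot z=z'Y$ gives $\dot\gamma=vu+\tilde v(\gamma_\theta+\cot\theta)$. Using $\sin\theta\,K(1+K)=-i\cos\theta\,K$, one checks term by term that
\[
\sin\theta\,\im\Psi=-2(\gamma_\theta\sin\theta+\cos\theta)\re(\Gamma+K).
\]
The function $\tilde v$ is odd in $\theta$, so it is a smooth multiple of $\sin\theta$. Hence
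\[
4\dot g_\Omega=-2\av{vu\re(\Gamma+K)}+\av{\tilde v\im\Psi}.
\]
Finally $\av{Y\Psi}=0$, because $Y\Psi$ is holomorphic and vanishes at infinity. Thus $\av{\tilde v\im\Psi}=\av{v\re\Psi}$, and comparison with \eqref{Xss} gives \eqref{id3}.
\end{proof}

\section{Deformation of the droplet and proofs of the theorems}\label{s:proofs}

\subsection{Invariance of the remainder}

\begin{prop}\label{p:def}
In a regular family $(Q_u,1)$, any two remainders differ by $O(1/n)$, uniformly. The same bound holds for two regular potentials whose droplets are joined by a smooth conjugation symmetric isotopy that avoids the marked points.
\end{prop}

\begin{proof}
By compactness it is enough to compare $Q=Q_{u_0}$ with $Q_u$ for $u$ close to $u_0$. Let $S$ be the droplet of $Q$. By Corollary~\ref{c:out} we may replace $Q_u$ by $Q+f_u$, where $f_u$ is $Q_u-Q$ multiplied by a fixed even cutoff function equal to $1$ near $S$.

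Apply the operation \eqref{peel} in turn to every real component and every conjugate pair, each time with a parameter in $[0,t_*]$. For small $t_*$ this gives a regular family, by Theorem~\ref{a:stab}. When all the parameters lie in $[t_*/2,t_*]$, the resulting droplets lie in a compact subset $K$ of the interior of $S$, because $v>0$. Take an even cutoff function $\eta$, supported in the interior of $S$ and equal to $1$ near $K$. Put $Q'=Q+(1-\eta)f_u$.

For $u$ close to $u_0$, the same operations applied to $Q'$ also give a regular family. Choose all parameters equal to some $t\in[t_*/2,t_*]$ with $nt/2$ an integer. The final pairs obtained from $Q$ and from $Q'$ have the same droplet and agree near it. Indeed, $Q'-Q$ is small and is supported away from $K$, where the inequality between the potential and its minorant is strict. Proposition~\ref{p:edge} and Corollary~\ref{c:out} now give $\cR(Q',1)=\cR(Q,1)+O(1/n)$. Proposition~\ref{p:bulk} compares $Q'$ with $Q'+\eta f_u=Q+f_u$. This proves the first claim.

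For the second, let $S_u$ be the isotopy. Let $\check Q_u$ be the convolution of $\log|\cdot|^2$ with the uniform probability measure on $S_u$. It is $C^1$, and it is smooth up to $\partial S_u$ from either side. Let $Q_u$ be a smooth even extension of $\check Q_u|_{S_u}$ to a thin closed neighbourhood of $S_u$, and put $Q_u=+\infty$ elsewhere. Just outside $S_u$, the difference $Q_u-\check Q_u$ is comparable to the squared distance to $S_u$. So this is a regular family with droplets $S_u$. It remains to note that two regular potentials with the same droplet are joined by their convex combinations, which form a regular family.
\end{proof}

\subsection{Opening a hole}

\begin{lem}\label{l:hole}
Let $(Q,1)$ be regular, with $\Delta Q$ equal to a constant $\varrho$ on $S$. Let $a$ be an interior point of $S$. Define $(Q_t,m_t)$ by \eqref{peel}, with $d=1$ if $a$ is real and $d=2$ otherwise. There is $t_*>0$ such that for $0<t\le t_*$ this pair is regular, and its droplet is $S$ minus the discs of radius $\sqrt{t/\varrho}$ about $a$ and $\bar a$. Mark these discs at their centres. Then
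\[
\cR(Q_t,m_t)=\cR(Q,1)+O(1/n)
\]
for $t=t_k$, locally uniformly in $(0,t_*]$.
\end{lem}

\begin{proof}
Put $x=z-a$ and $\beta=2\im a$. Take $\delta>0$ such that the disc $|x|\le2\delta$ lies in the interior of $S$, with $\delta\le|\beta|/8$ if $d=2$. Let $\bar t=\varrho\delta^2$ and $t_*=\bar t/5$. For $t\le\bar t$, the function $V_t$ equals $Q-\varrho|x|^2+t+t\log(\varrho|x|^2/t)$ on the disc $\varrho|x|^2<t$, and equals $\check Q$ outside this disc and its mirror image. This proves the statement about the droplet.

\emph{The norms.} On $|x|\le2\delta$ write $Q=\varrho|x|^2+2\re H$, with $H$ holomorphic. Put $h_j=\pi j!/(n\varrho)^{j+1}$. Let $\eta$ be a radial cutoff function supported in this disc and equal to $1$ for $|x|\le\delta$. For $j\le j_1=\lfloor n\bar t/2\rfloor$, the function $\eta x^je^{nH}/\sqrt{h_j}$ has an exponentially small $\db$-derivative. Lemma~\ref{l:dbar} with $V=V_{\bar t}$ gives an exponentially close polynomial $e_j\in\cP_{2N}$, which agrees with it to order $n\bar t$ at $a$ and $\bar a$.

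Let $p\in\cP_{2N}$, and expand $pe^{-nH}=\sum_jp_jx^j/\sqrt{h_j}$. Integration over circles gives $|p_j|\le2\|p\|$ for $j\le j_1+1$, and
\[
(2yp,e_j)=\beta p_j-ib_jp_{j-1}+ib_{j+1}p_{j+1}+O(n^{-\infty}\|p\|),\qquad b_j=\sqrt{j/(n\varrho)} .
\]
We now use \eqref{exact}, which is purely algebraic and holds for any $a$.

If $d=1$, start from the adapted pair $e_{2k+1},e_{2k}$. This gives
\[
r_k=e^{-nQ(a)}h_{2k+1}\big(1+O(n^{-\infty})\big).
\]
If $d=2$, start from $e_k$ and $q=e_k+\sum_{k<j\le j_1}\lambda_je_j$. Choose the $\lambda_j$ so that $p_{k+1},\dots,p_{j_1}$ cancel in $(2yp,q)$. Since $b_j\le|\beta|/8$, this tridiagonal system is solvable and the $\lambda_j$ decay geometrically. The coefficient of $p_{j_1+1}$ is therefore negligible, and
\[
r_k=|\beta|^{2k+1}e^{-nQ(a)}h_k|x_k|\big(1+O(n^{-\infty})\big),\qquad x_j=\beta-\frac{b_{j+1}^2}{x_{j+1}},\quad x_{j_1}=\beta .
\]
The recursion is a uniform contraction with slowly varying coefficients. Hence $\log|x_k|=G_0(k/n)+n^{-1}G_1(k/n)+O(n^{-2})$, where $G_0,G_1$ are smooth on $[0,t_*]$.

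\emph{Summation.} By \eqref{barnes1}, \eqref{barnes2} and the Euler--Maclaurin formula,
\begin{multline}\label{diff}
\log\frac{Z(Q,1)}{Z(Q_t,m_t)}=-\frac{dnt}4\log n-\frac d{24}\log(nt)+\frac d2\zeta'(-1)+\frac{2-d}4\log2\\
+n^2c_2(t)+nc_1(t)+c_0(t)+O(1/n).
\end{multline}
The functions $c_i$ are continuous on $(0,t_*]$ and tend to $0$ as $t\to0$.

The difference $\cA(Q,1)-\cA(Q_t,m_t)$ also has the form \eqref{diff}, with possibly different functions $c_i$ that have the same two properties. Indeed, opening the holes lowers $\chi$ by $d$ and raises $\nu$ by $2-d$. Each new hole adds $\frac1{12}\log\varrho+\frac16\log\sqrt{t/\varrho}=\frac1{12}\log t$ to $\cF$. The changes in $I$, in $\cG$ and in $\int(\log|2y|-L/2)d\sigma$ tend to $0$ with $t$. Therefore
\[
\cR(Q,1)-\cR(Q_t,m_t)=n^2\tilde c_2(t)+n\tilde c_1(t)+\tilde c_0(t)+O(1/n),
\]
with continuous $\tilde c_i$ such that $\tilde c_i(0+)=0$.

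Apply Proposition~\ref{p:edge} to the new hole, between any two positive rational values of $t$, along a suitable sequence of $n$. It shows that each $\tilde c_i$ is constant. Hence each $\tilde c_i$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
We use induction on the number of holes. For $Q=|z|^2$ we have $Z_N=\prod_{k<N}h_{2k+1}$ with $\varrho=1$. Also $I=\frac34$, $\int\log|2y|\,d\sigma=-\frac12$ and $\cF=\cG=0$. So \eqref{barnes1} and \eqref{barnes2} give $\cR=O(1/n)$.

The boundary of any component $\Omega$ can be deformed within $\overline\Omega$, symmetrically, into a circle. To do so, follow the curves $s=s_0$ until $s_0$ is large, and then interpolate linearly to the nearby circle. If $\Omega$ is a hole, the circle can be taken arbitrarily small and centred at the marked point. In particular, a droplet without holes is isotopic to the unit disc, and Proposition~\ref{p:def} proves the theorem in this case.

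Now let $S$ have a hole with marked point $a$. Fill in this hole and its mirror image. Let $Q'$ be a regular potential whose equilibrium measure is uniform on the resulting set, as constructed in the proof of Proposition~\ref{p:def}. By induction, $\cR(Q',1)=O(1/n)$.

Fix a small $\varepsilon>0$. Given $N$, put $k=\lfloor\varepsilon N\rfloor$, $n=2(N+k)$ and $t=t_k$. The pair $(Q'_t,m_t)$ then has $N$ particles, and its remainder is $O(1/N)$ by Lemma~\ref{l:hole}. After rescaling, this is the $N$-particle remainder of the potential $Q'_t/m_t$.

As $N$ varies, $t$ stays in a compact subinterval of $(0,t_*]$, on which these potentials form a regular family. Their droplets are isotopic to $S$. Proposition~\ref{p:def} transfers the bound to $Q$. \qed

\subsection{Proof of Theorem \ref{t:clt}}
By Theorem~\ref{a:stab}, the potentials $Q+uf$ form a regular family for small $|u|$, and $\partial_u\sigma=\frac1{4\pi}\nabla^2f^S$. Hence, at $u=0$,
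\begin{gather*}
\partial_uI=\int f\,d\sigma,\qquad\partial_u^2I=-\frac{\cE(f,f)}{4\pi},\\
\partial_u\int\Big(\log|2y|-\frac L2\Big)d\sigma=-\frac1{8\pi}\Big(\cE(2\log|y|-L,f)+\int_S\nabla^2f\Big).
\end{gather*}
Moreover, $\cF+\cG$ is continuous in $u$. Theorem~\ref{t:main} holds uniformly in $u$, by Proposition~\ref{p:def}. Taking $u=-\lambda/(2N)$ with $\lambda\in\R$, we obtain
\[
\log\E\,e^{\lambda\sum_jf(z_j)}=\lambda N\int f\,d\sigma+\frac\lambda{16\pi}\Big(\int_S\nabla^2f+\cE(2\log|y|-L,f)\Big)+\frac{\lambda^2}{16\pi}\cE(f,f)+o(1).
\]
This proves the theorem. \qed

\appendix
\section{}\label{App}

Four known results are used in the text. The first is the stability of regular free boundaries.

\begin{thm}[\cite{Sch,SS}]\label{a:stab}
Let $(Q,m)$ be regular. Let the even functions $f_u\in C^\infty$, supported in a fixed compact set, and the masses $m_u$ depend smoothly on finitely many parameters $u$, with $f_0=0$ and $m_0=m$. For small $u$, the pairs $(Q+f_u,m_u)$ form a regular family, and
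\[
\partial_u\check Q=(\partial_uf_u)^S+2(\partial_um_u)\,g_\infty .
\]
Here $g_\infty$ is the Green function of the unbounded component with pole at $\infty$, extended by zero.
\end{thm}

In \cite{SS} two derivatives in the parameter are stated; the higher ones follow by differentiating the resulting formula for the normal velocity. The theorem also applies to \eqref{peel}. Indeed, the logarithm can be cut off away from $S$, because $\check Q$ does not depend on the values of $Q$ in the region where $Q>\check Q$.

\begin{thm}[\cite{Hor,Dem}]\label{a:hor}
Let $\Phi$ be subharmonic on $\C$, with $\Delta\Phi\ge\lambda>0$ on an open set outside which $g$ vanishes. Then $\db u=g$ has a solution with $\int|u|^2e^{-\Phi}\le\lambda^{-1}\int|g|^2e^{-\Phi}$.
\end{thm}

\begin{thm}[\cite{Ber,BBS,Lu}]\label{a:berg}
Let $(Q,m)$ be regular, but not necessarily even. Let $h$ be bounded and supported in a compact subset of the interior of $S$. Then
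\[
\Tr T_h=\frac1\pi\int h\,\Big(n\Delta Q+\frac12\Delta L+\frac1{6n}\Delta(e^{-L}\Delta L)\Big)d^2z+O\big(n^{-2}\sup|h|\big).
\]
\end{thm}

This is the bulk expansion of the Bergman kernel, written for Lebesgue measure. Its proof uses only Taylor expansion and Theorem~\ref{a:hor}. The constant is therefore controlled by the support of $h$, a lower bound on $\Delta Q$, and finitely many derivatives of $Q$ on $S$.

Finally, let $h_j=\pi j!/(n\varrho)^{j+1}$ and $M=nt$. The asymptotic formulae for the Barnes $G$-function and the Gamma function give
\begin{equation}\label{barnes1}
\sum_{j<M}\log h_j=\frac{M^2}2\log\frac t\varrho-\frac{3M^2}4+\frac M2\log\frac{2\pi^3}{n\varrho}-\frac{\log M}{12}+\zeta'(-1)+O\Big(\frac1M\Big),
\end{equation}
and, for even $M$,
\begin{equation}\label{barnes2}
\sum_{k<M/2}\log h_{2k+1}=\frac12\sum_{j<M}\log h_j+\frac M4\Big(\log\frac t\varrho-1\Big)+\frac{\log2}4+O\Big(\frac1M\Big).
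\end{equation}

\end{document}
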